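\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\cT}{\mathcal T}

\title[Stability of sonic sheaths]{Stability of sonic sheaths of arbitrary amplitude\\ for the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sonic sheath is the stationary wall layer of a plasma for which the Bohm criterion holds with equality. For the one-dimensional isothermal Euler--Poisson system for ions, we prove that it is nonlinearly asymptotically stable for every negative wall potential. The wall may be held at a fixed potential or left floating. Earlier theorems need a small potential, which excludes the physical floating potential. We show that (i) the Evans function has no zero in the punctured closed right half-plane, (ii) the linearized flow satisfies a weighted smoothing estimate although there is no spectral gap, and (iii) small perturbations decay at an algebraic rate. The main step is a spectral energy identity in anti-derivative variables. With weights built from the electric field of the sheath, this identity has a sign at every amplitude.
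\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A plasma is separated from an absorbing wall by a thin charged layer, the sheath. We study this layer in the isothermal Euler--Poisson system for ions,
\begin{equation}\label{EP}
\rho_t+(\rho u)_x=0,\qquad u_t+uu_x+K(\log\rho)_x=-\phi_x,\qquad -\phi_{xx}=\rho-M^{-1}e^{\phi},
\end{equation}
for $t>0$ and $x<0$. Here $\rho>0$ and $u$ are the ion density and velocity, $\phi$ is the electric potential, and $K>0$ is the ratio of ion to electron temperature. The electron density $M^{-1}e^\phi$ obeys the Boltzmann relation. The plasma arrives with speed $M>0$:
\begin{equation}\label{far}
\lim_{x\to-\infty}(\rho,u,\phi)=(M^{-1},M,0).
\end{equation}
In these units the incoming ion flux is one. The usual normalization $\rho\to1$ is recovered by multiplying $\rho$ by $M$ and dividing $t$ and $x$ by $\sqrt M$. Given $\phi_b<0$, we impose one of two conditions at the wall:
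\begin{align}
\phi(t,0)&=\phi_b &&\text{(biased wall)},\label{biased}\\
\phi_{xt}(t,0)&=\big(\rho u-e^{\phi-\phi_b}\big)(t,0) &&\text{(floating wall)}.\label{floating}
\end{align}
In \eqref{floating} the wall is charged by the ion and electron fluxes, and $\phi_b$ is the potential at which they balance. The ions leave the domain supersonically, so no further boundary condition is needed.

A sheath exists under the Bohm criterion $M^2\ge K+1$ \cite{Bohm,Su}. A quasi-neutral presheath generally delivers the ions at exactly the sound speed, $M^2=K+1$ \cite{Rie}. We call this the \emph{sonic} case; it is also known as the degenerate case. The sonic sheath has an algebraic tail, and one family of sound waves does not move in the far field. Exponential weights therefore cannot produce a spectral gap.

Stability of the sonic sheath is known when $|\phi_b|$ is small \cite{NOS,Oh}. Actual sheaths are not small. The floating potential is $\phi_b=\log(M/u_e)$ with $u_e=(m_i/2\pi m_e)^{1/2}$, where $m_i$ and $m_e$ are the ion and electron masses. For hydrogen at low ion temperature this is about $-2.8$. In this paper we remove the restriction on $\phi_b$ for both kinds of wall.

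\subsection{Sheath profiles for the Euler--Poisson system}
Throughout, $r=1-x=1+|x|$. The existence part of the following lemma is known \cite{Su}. We give a short proof in Section~\ref{sec:lin}.

\begin{lemma}\label{profile}
Let $K>0$, $M^2\ge K+1$ and $\phi_b<0$. Then \eqref{EP}--\eqref{far} has a unique stationary solution $(1/v,v,\bar\phi)$ with $\bar\phi(0)=\phi_b$ and $\bar\phi_x<0$. It satisfies both wall conditions, and $v>M$, $v_x>0$. Set $N=M^{-1}e^{\bar\phi}$ and $F=-\bar\phi_x$. If $M^2=K+1$, then $F\asymp r^{-3}$ and
\begin{equation}\label{tail}
\begin{gathered}
v-M=6r^{-2}+O(r^{-3}),\qquad v_x=12r^{-3}+O(r^{-4}),\qquad 1-vN=O(r^{-4}),\\
\partial_x^m(v-M,\,N-M^{-1})=O(r^{-2-m})\quad(m\ge0).
\end{gathered}
\end{equation}
\end{lemma}

\subsection{Linearized operator and spectral terminology}
The perturbation is
\[
\sigma=\log(v\rho),\qquad\omega=u-v,\qquad\zeta=(\phi-\bar\phi)_x(t,0),\qquad U=(\sigma,\omega),\qquad\bU=(U,\zeta).
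\]
For the biased wall, $\zeta$ and its equation are omitted everywhere. For $b\in\mathbb R$ let $H^m_b$ be the space with norm
\[
\|U\|_{m,b}^2=\sum_{i\le m}\int_{-\infty}^0r^b|\partial_x^iU|^2\,dx .
\]
We put $\|\bU\|_{m,b}^2=\|U\|_{m,b}^2+|\zeta|^2$ and use the same symbol $H^m_b$ for the space of such $\bU$. The linearized operator is
\begin{equation}\label{L}
L\bU=\big(-vj_x,\,-B_x,\,j(0)-\psi(0)\big),\qquad j=\sigma+\frac\omega v,\qquad B=v\omega+K\sigma+\psi .
\end{equation}
It is nonlocal, because $\psi$ is the solution of
\begin{equation}\label{LP}
-\psi_{xx}+N\psi=\frac\sigma v,\qquad\psi(0)=0\ \text{ (biased)},\qquad\psi_x(0)=\zeta\ \text{ (floating)};
\end{equation}
see Appendix~\ref{app:Poisson}.

Let $\Omega=\{\lambda\in\mathbb C:\Re\lambda\ge0\}\setminus\{0\}$. For $\lambda\in\Omega$, the differential equations in $L\bU=\lambda\bU$ and \eqref{LP} have, up to a factor, one solution that decays at $-\infty$ (Section~\ref{sec:Evans}). We call it the \emph{Jost solution}. With $q=j/\lambda-\psi_x$ evaluated on this solution, the Evans functions for the two walls are
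\[
\mathcal D_{\rm b}(\lambda)=\psi(0),\qquad\mathcal D_{\rm f}(\lambda)=\psi(0)-\lambda q(0).
\]
They vanish exactly when the Jost solution satisfies the corresponding wall condition.

\subsection{Main result}

\begin{theorem}\label{main}
Let $K>0$ and $M^2=K+1$, let $\phi_b<0$ be arbitrary, and impose \eqref{biased} or \eqref{floating}. Let $4\le a<8$ and $0<b\le a$. There are $\varepsilon_0,C>0$ with the following property. For real initial data with $\|\bU_0\|_{2,a}\le\varepsilon_0$, the problem has a unique global solution $\bU\in C([0,\infty);H^2_a)\cap C^1([0,\infty);H^1_a)$, and
\begin{equation}\label{decay}
\|\bU(t)\|_{2,b}+\|\phi(t)-\bar\phi\|_{4,b}\le C(1+t)^{-(a-b)/6}\|\bU_0\|_{2,a}\qquad(t\ge0).
\end{equation}
\end{theorem}

The size of the sheath is dealt with in the following statement.

\begin{theorem}\label{spectral}
Let $K>0$, $M^2\ge K+1$ and $\phi_b<0$. For every $\lambda\in\Omega$ the Jost solution satisfies
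\begin{equation}\label{positive}
\Re\big(\overline{q(0)}\,\psi(0)\big)<0 .
\end{equation}
In particular, $\mathcal D_{\rm b}$ and $\mathcal D_{\rm f}$ have no zero in $\Omega$.
\end{theorem}

\begin{remark}
The quantity $q(0)=-\int N\psi\,dx$ is the perturbation of the total electron charge. Thus \eqref{positive} says that the dynamic capacitance $-q(0)/\psi(0)$ of the sheath has positive real part. This is more than the absence of eigenvalues for one boundary condition, and it is why both walls can be treated together. Supersonic profiles are included in Theorem~\ref{spectral} because we reach the sonic one as their limit. Our results concern one space dimension, and we do not claim that the rate in \eqref{decay} is optimal.
\end{remark}

\subsection{Relation to previous work}
Suzuki \cite{Su} proved stability of small sheaths under a condition somewhat stronger than Bohm's. The closest earlier result is that of Nishibata, Ohnawa and Suzuki \cite{NOS}, who treated the full Bohm range in up to three dimensions. In the sonic case they obtained the rate in \eqref{decay} for small $|\phi_b|$ and $4\le a<5.569\ldots$. Ohnawa \cite{Oh} introduced the floating wall into this theory, again for small amplitude. Small sheaths have also been studied for non-isentropic flow \cite{DYZ,YZZ}, near curved walls \cite{ST}, and in the quasi-neutral limit \cite{GHR}. These works use weighted energy estimates in which the profile is small. In one dimension, Theorem~\ref{main} removes this hypothesis from the sonic results of \cite{NOS,Oh} and widens the range of weights.

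Our starting point is Shim's proof of spectral stability for weak Navier--Stokes--Poisson shocks \cite{Sh}, which builds on the energy estimates of Duan, Liu and Zhang \cite{DLZ}. We take from it the following scheme. The nonlocal eigenvalue problem is written as a local first-order system. The volume and velocity perturbations are replaced by their anti-derivatives. The Poisson equation is then used to absorb the indefinite electric coupling into a positive quadratic form. In \cite{Sh} the remaining terms are controlled by viscosity and by the smallness of the shock. Neither is available here.

Several other tools are borrowed. Evans functions with one dominant spatial mode go back to Pego and Weinstein \cite{PW}, and Bae and Kwon \cite{BK} used them for Euler--Poisson solitary waves. The far-field energy in Section~\ref{sec:Linear} is modelled on \cite{NOS}. The use of Hardy's inequality to enlarge the range of weights follows Kawashima and Kurata \cite{KK}. The time weights in Section~\ref{sec:Nonlinear} follow Kawashima and Matsumura \cite{KM}. The compactness argument for the resolvent is the one familiar from the limiting absorption principle \cite{Ag}.

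\subsection{Main ideas of the proof}
Let $\lambda=i\tau$, and let $\xi$ and $\Psi$ be the anti-derivatives of the Lagrangian perturbations of specific volume and velocity. The momentum equation then reads $\lambda\Psi=S-Z$, where $Z$ is an ion flux and $S$ an electrostatic stress. We show that $\Gamma=|S|^2-|Z|^2$ solves a second-order equation whose homogeneous part annihilates the electric field $F$. Its Green function is therefore explicit. Testing with it, and eliminating the electric coupling, writes $\Gamma$ as the integral of two Hermitian forms. Monotonicity properties of the profile make both forms nonnegative at every amplitude.

The inequality $\Gamma\ge0$ feeds a comparison argument, which shows that $|\xi|<v|q|$ along the whole sheath. The Poisson equation turns this into \eqref{positive}. Moving the wall to $-\infty$ extends the result from the imaginary axis to the half-plane.

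For the evolution problem, an energy estimate with weight $r^b$ is dissipative up to a term supported near the wall. That term is not small. We bound it in $L^2$ in time through a resolvent estimate that is uniform up to $\lambda=0$, and this is where Theorem~\ref{spectral} enters. The resulting linear estimate is strong enough to absorb the nonlinearity when $a\ge4$.

\medskip
\emph{Plan of the paper.} Section~\ref{sec:lin} derives the first-order system, and Section~\ref{sec:Evans} constructs the Jost solution. Theorem~\ref{spectral} is proved in Section~\ref{sec:Point}. Sections~\ref{sec:Linear} and~\ref{sec:Nonlinear} contain the linear estimate and the proof of Theorem~\ref{main}. The appendices treat the Poisson equation, the two Hermitian forms, and the second-order energy estimate.

\section{Linearization about the profile}\label{sec:lin}

In Sections~\ref{sec:lin}--\ref{sec:half} we allow any $M^2\ge K+1$. We use the notation
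\[
s=-\bar\phi,\qquad w=v^2-K,\qquad k=\frac K{v^2},\qquad\beta=\frac1{1-k}=\frac{v^2}w,\qquad\nu=vN .
\]

\begin{proof}[Proof of Lemma~\ref{profile}]
For a monotone profile, the stationary equations are equivalent to $\bar\rho v=1$, $s_x=F$ and
\begin{equation}\label{sode}
v_s=\frac vw,\qquad(F^2)_s=\frac{2(1-\nu)}v,\qquad N=\frac{e^{-s}}M,\qquad(v,F)|_{s=0}=(M,0).
\end{equation}
These equations give
\begin{equation}\label{sode2}
w_s=2\beta\ge2,\qquad k_s=-\frac{2k}w,\qquad\nu_s=-\nu\Big(1-\frac1w\Big),\qquad\nu|_{s=0}=1 .
\end{equation}
Hence $w\ge1+2s$ and $0<\nu<1$ for $s>0$, and $F$ increases with $s$. On bounded $s$-intervals,
\begin{equation}\label{Fbd}
cs^{3/2}\le F\le Cs,
\end{equation}
locally uniformly in $M$. So $s_x=F$ with $s(0)=-\phi_b$ defines the profile on $(-\infty,0]$.

Let $M^2=K+1$ and $\delta=v-M$. From $\nu_v=N(1-w)$ we get $1-\nu=\delta^2+O(\delta^3)$. Then \eqref{sode} gives $\delta_x=vF/w=(2/3)^{1/2}\delta^{3/2}(1+O(\delta))$, where the last factor is smooth in $\delta$. Thus $\delta^{-1/2}=r/\sqrt6+O(1)$, and \eqref{tail} follows.
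\end{proof}

Let $y=\int_0^xdx/v$ be the time of flight of an ion, and write $'=\partial_y=v\partial_x=vF\partial_s$. Then
\begin{equation}\label{yode}
v'=\beta F,\qquad F'=1-\nu,\qquad N'=-vFN,\qquad\Big(\frac{F'}N\Big)'=\Big(\frac vN-\beta\Big)F .
\end{equation}
Since $F''/F=v\nu(1-1/w)$, l'H\^opital's rule applied to $F'^2/F^2$ yields
\begin{equation}\label{mu0}
\lim_{y\to-\infty}\frac{F'}F=\mu_0,\qquad\mu_0^2=M-\frac M{M^2-K},\qquad\mu_0\ge0 .
\end{equation}

For $\lambda\ne0$ consider the eigenvalue equations without the wall condition,
\begin{equation}\label{EV}
\lambda\sigma+vj_x=0,\qquad\lambda\omega+B_x=0,\qquad-\psi_{xx}+N\psi=\sigma/v .
\end{equation}
Since $w>0$, this is a regular system of ordinary differential equations for $(\sigma,\omega,\psi,\psi_x)$. Define
\begin{equation}\label{change}
\xi=\frac{vj}\lambda,\qquad Z=\omega+\frac{K\sigma+F\xi}v,\qquad q=\frac\xi v-\psi_x,\qquad W=(\xi,Z,q,\psi).
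\end{equation}
This change of variables and its inverse are bounded. The first equation of \eqref{EV} says $(\xi/v)'=-\sigma$. Therefore
\[
\xi'=-v\sigma+v_x\xi,\qquad\xi'+\lambda\xi=\omega+v_x\xi .
\]
These are the Lagrangian perturbations of specific volume and velocity. Using also $B=vZ-F\xi+\psi$ and \eqref{yode}, we find that \eqref{EV} is equivalent to
\begin{equation}\label{sys}
\xi'=\beta(Z-\lambda\xi),\qquad Z'=q-N\xi-\lambda(\xi'+\lambda\xi),\qquad q'=-\nu\psi,\qquad\psi'=\xi-vq .
\end{equation}
We write \eqref{sys} as $W'=\mathbb A(s,\lambda)W$. The matrix $\mathbb A$ is smooth in $s\ge0$ and $M$, and it is polynomial in $\lambda$. In particular \eqref{sys} makes sense at $\lambda=0$.

\section{Construction of the Evans function}\label{sec:Evans}

Let $\Omega_M=\Omega$ if $M^2=K+1$, and $\Omega_M=\Omega\cup\{0\}$ otherwise. The eigenvalues $\mu$ of the limiting matrix $\mathbb A_\infty=\mathbb A(0,\lambda)$ are the roots of
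\begin{equation}\label{char}
\big((\lambda+\mu)^2-k_\infty\mu^2\big)(M-\mu^2)=\frac{\mu^2}M,\qquad k_\infty=\frac K{M^2}.
\end{equation}
The eigenvector for $\mu$ can be normalized by $q=1$. It then has $\psi=-\mu$ and $\xi=M-\mu^2$.

\begin{lemma}\label{roots}
For $\lambda\in\Omega_M$, exactly one root $\mu=\mu(\lambda)$ has positive real part. It is simple, and $\mu(\lambda)\to\sqrt M$ as $|\lambda|\to\infty$. If $\Re\lambda>0$, the other roots have negative real part. If $\lambda=i\tau\neq0$, the four roots are distinct and
\begin{equation}\label{mubd}
|M-\mu^2|<M,\qquad\Re\mu>\mu_0 .
\end{equation}
\end{lemma}

\begin{proof}
For real $\kappa$, the number $i\kappa$ is a root exactly when
\[
\lambda=-i\kappa\big(1\pm\varsigma(\kappa)\big),\qquad\varsigma(\kappa)^2=k_\infty+\frac1{M(M+\kappa^2)} .
\]
So no root is imaginary when $\Re\lambda>0$. For large real $\lambda$, two roots tend to $\pm\sqrt M$ and two behave like $-\lambda/(1\pm\sqrt{k_\infty})$. This gives the count for $\Re\lambda>0$. For $\lambda=0$ the roots are $0,0,\pm\mu_0$.

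Let $\lambda=i\tau$. By conjugation we may assume $\tau>0$. With $\mu=i\kappa$, \eqref{char} becomes the real quartic equation
\[
\big((\tau+\kappa)^2-k_\infty\kappa^2\big)(M+\kappa^2)-\kappa^2/M=0 .
\]
For real $\kappa\ne0$ we have $0<\frac d{d\kappa}(\kappa\varsigma)\le\varsigma<1$. So there are exactly two real roots $\kappa_\pm$, both simple, given by $\kappa_\pm(1\pm\varsigma(\kappa_\pm))=-\tau$. They satisfy $\kappa_-<\kappa_+<0$. The other two roots are $\kappa_0=-i\mu$ and $\bar\kappa_0$, where $\Re\mu>0$. The reciprocals of the four roots add up to $-2/\tau$, so
\[
2\Re\frac1{\kappa_0}=\frac{\varsigma(\kappa_+)-\varsigma(\kappa_-)}\tau>0 .
\]
Thus $\Im\mu>0$, that is, $\Re(\lambda/\mu)>0$. By \eqref{char},
\[
\frac1{M|M-\mu^2|}=\Big|1+\frac\lambda\mu-\sqrt{k_\infty}\Big|\,\Big|1+\frac\lambda\mu+\sqrt{k_\infty}\Big|>1-k_\infty .
\]
This says $|M-\mu^2|<M-\mu_0^2$, which implies \eqref{mubd}. Finally, by Rouch\'e's theorem some root tends to $\sqrt M$ as $|\lambda|\to\infty$, and it must be $\mu(\lambda)$.
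\end{proof}

\begin{lemma}\label{Jost}
For $\lambda\in\Omega_M$, system \eqref{sys} has a solution $W=e^{\mu y}V(s,\lambda)$ such that $V(0,\lambda)$ is the eigenvector for $\mu(\lambda)$ with $q=1$. The function $V$ is jointly continuous in $s\ge0$, $M$ and $\lambda\in\Omega_M$, and it is analytic in $\lambda$ for $\Re\lambda>0$. If $\lambda\in\Omega$, every solution that is not a multiple of $W$ stays away from zero as $y\to-\infty$.
\end{lemma}

\begin{proof}
We solve
\[
V(s)=V(0)+\int_0^se^{(\mathbb A_\infty-\mu)(y(s)-y(s'))}\big(\mathbb A(s')-\mathbb A_\infty\big)V(s')\,\frac{ds'}{(vF)(s')} .
\]
The root $\mu$ is simple and has strictly the largest real part. So the exponential is bounded, locally uniformly in $(\lambda,M)$. By \eqref{Fbd} the kernel is $O(s'^{-1/2})$. Iteration and dominated convergence give existence, continuity and analyticity.

The same bound shows that $\mathbb A-\mathbb A_\infty$ is integrable in $y$. If $\Re\lambda>0$, then $\mathbb A_\infty$ is hyperbolic, and the last assertion follows from the roughness of exponential dichotomies \cite{Co}. If $\Re\lambda=0$, the eigenvalues $\mu_i$ are distinct. Levinson's theorem \cite[Chapter~3, Theorem~8.1]{CL} then gives a basis of solutions $e^{\mu_iy}(V_i+o(1))$ with linearly independent $V_i$. Only one of them decays, and the assertion follows.
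\end{proof}

We normalize the Jost solution as in Lemma~\ref{Jost}. If $M^2>K+1$ and $\lambda=0$, then
\begin{equation}\label{zero}
(\xi,Z,q,\psi)=(v-M,\,F,\,1-MN,\,-MF)
\end{equation}
solves \eqref{sys} and decays exponentially. Since the roots are $0,0,\pm\mu_0$, it is a multiple of the Jost solution.

\section{Point spectrum bounds}\label{sec:Point}

For the Jost solution put $P=-\Re(\bar q\psi)$. By \eqref{sys},
\begin{equation}\label{P}
P'=\nu|\psi|^2+v|q|^2-\Re(\bar q\xi),\qquad\tfrac12(|q|^2)'=\nu P,\qquad P(-\infty)=0 .
\end{equation}
We have to prove that $P(0)>0$.

\subsection{Spectral energy estimates}
Let $\lambda=i\tau\ne0$, and define
\[
Y=\frac qN,\qquad R=Y-\xi,\qquad S=Fq-N\psi,\qquad\Psi=\frac{S-Z}\lambda,\qquad p=\xi'.
\]
From \eqref{yode} and \eqref{sys},
\begin{equation}\label{int}
Y'=\frac vNS,\qquad S'=NR,\qquad Z'=NR-\lambda\Psi',\qquad\Psi'=\lambda\xi+p,\qquad Z=\lambda\xi+(1-k)p .
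\end{equation}
Thus $\Psi$ is the anti-derivative of the Lagrangian velocity perturbation.

\begin{lemma}\label{Gamma}
For $\lambda=i\tau\ne0$, the Jost solution satisfies $\Im(\bar\xi Z)=\Im(\bar YS)$ and $|Z|\le|S|$ on $(-\infty,0]$.
\end{lemma}

\begin{proof}
\emph{Step 1: a conserved flux.} By \eqref{int}, both $\Im(\bar\xi Z)$ and $\Im(\bar YS)$ have derivative $N\Im(\bar\xi Y)$. They vanish at $-\infty$, so they are equal. Since $Z=S-\lambda\Psi$, it follows that
\begin{equation}\label{ZR}
\Im(\bar ZR)=\Im(\bar SY)+\tau\Re(\bar\Psi Y)+\Im(\bar\xi Z)=\tau\Re(\bar\Psi Y).
\end{equation}

\emph{Step 2: an equation for $\Gamma=|S|^2-|Z|^2$.} We have
\begin{equation}\label{Gam}
\Gamma=2\tau\Im(\bar\Psi S)-\tau^2|\Psi|^2=2\tau\Im(\bar\Psi Z)+\tau^2|\Psi|^2 .
\end{equation}
Since $Z=\Psi'-kp$, we get $\Re(\bar Z\lambda\Psi')=k\tau^2\Re(\bar p\xi)$. Hence
\[
\Gamma'=2\tau N\Im(\bar\Psi R)+k\tau^2(|\xi|^2)'.
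\]
Next we use $\Psi'=\beta Z-\beta k\lambda\xi$, $p=\beta(Z-\lambda\xi)$ and \eqref{ZR}:
\begin{align*}
\big(\Im(\bar\Psi R)\big)'&=\Im(\bar\Psi'R)+\frac vN\Im(\bar\Psi S)-\Im(\bar\Psi p)\\
&=\tau\beta\Re\big(\bar\Psi(Y+\xi)\big)+\tau\beta k\Re(\bar\xi R)+\frac vN\Im(\bar\Psi S)-\beta\Im(\bar\Psi Z).
\end{align*}
Together with \eqref{Gam} this gives
\begin{equation}\label{Geq}
\begin{split}
&\Big(\frac{\Gamma'-k\tau^2(|\xi|^2)'}N\Big)'-\Big(\frac vN-\beta\Big)\Gamma\\
&\qquad=\tau^2\Big[2\beta\Re(\bar\Psi Y)+2\beta k\Re(\bar\xi Y)+2\beta\Re(\bar\Psi\xi)-2\beta k|\xi|^2+\Big(\frac vN+\beta\Big)|\Psi|^2\Big].
\end{split}
\end{equation}

\emph{Step 3: the electric coupling.} We rewrite the two terms that contain $Y$. From $NR=\lambda^2\xi+2\lambda p+((1-k)p)'$,
\begin{align*}
2N\Re(\bar pR)&=\big((1-k)|p|^2-|\lambda\xi|^2\big)'-k'|p|^2,\\
2N\Re(\overline{\lambda\xi}R)&=\big(2|\lambda\xi|^2+2(1-k)\Re(\overline{\lambda\xi}p)\big)'.
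\end{align*}
From $S=Z+\lambda\Psi$ and $(\Psi-\xi)'=\lambda\xi$,
\[
2\Re(\bar\Psi S)=(|\Psi|^2)'+k\big(|\xi|^2-2\Re(\bar\Psi\xi)\big)',\qquad
2\Re(\bar\xi S)=(1-k)(|\xi|^2)'-(|\Psi-\xi|^2)'.
\]
Since $Y=\xi+R$ and $Y'=vS/N$, these four identities yield
\begin{align}
2\big(\Re(\bar\Psi Y)\big)'&=(|\xi|^2)'+\frac1N\Big[\big(|\lambda\xi|^2+2(1-k)\Re(\overline{\lambda\xi}p)+(1-k)|p|^2\big)'-k'|p|^2\Big]\notag\\
&\quad+\frac vN\Big[(|\Psi|^2)'+k(|\xi|^2)'-2k\big(\Re(\bar\Psi\xi)\big)'\Big],\label{e1}\\
2\big(\Re(\bar\xi Y)\big)'&=(|\xi|^2)'+\frac1N\Big[\big((1-k)|p|^2-|\lambda\xi|^2\big)'-k'|p|^2\Big]\notag\\
&\quad-\frac vN\Big[(|\Psi|^2)'+k(|\xi|^2)'-2\big(\Re(\bar\Psi\xi)\big)'\Big].\label{e2}
\end{align}

\emph{Step 4: the weights.} Fix $y_1\le0$. For $y\le y_1$ set
\begin{equation}\label{weights}
\begin{gathered}
\Lambda=\int_y^{y_1}\frac N{F^2},\qquad G=F\Lambda,\qquad h_1=\frac1N\int_y^{y_1}\beta G,\qquad h_2=\frac1N\int_y^{y_1}\beta kG,\\
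h_0=h_1-h_2,\qquad h_3=kh_1-h_2 .
\end{gathered}
\end{equation}
All of these vanish at $y_1$. By \eqref{yode}, $(G'/N)'=(v/N-\beta)G$, and $G'/N=-1/F$ at $y_1$. By \eqref{mu0}, the weights and their derivatives are $O(e^{2(\mu_0+\varepsilon)|y|})$ for every $\varepsilon>0$. Since $\Re\mu>\mu_0$, no boundary term at $-\infty$ appears below.

Multiply \eqref{Geq} by $G$ and integrate over $(-\infty,y_1)$. The left side becomes
\[
\frac{\Gamma-k\tau^2|\xi|^2}F\bigg|_{y_1}-\tau^2\int\Big(\frac{kG'}N\Big)'|\xi|^2\,dy .
\]
On the right we write
\[
\int\beta G\Re(\bar\Psi Y)=\int Nh_1\big(\Re(\bar\Psi Y)\big)',\qquad\int\beta kG\Re(\bar\xi Y)=\int Nh_2\big(\Re(\bar\xi Y)\big)',
\]
insert \eqref{e1}--\eqref{e2}, and integrate by parts. The result is
\begin{equation}\label{identity}
\frac{\Gamma-k\tau^2|\xi|^2}F\bigg|_{y_1}=\tau^2\int_{-\infty}^{y_1}(\mathcal Q_1+\mathcal Q_0)\,dy,
\end{equation}
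where
\begin{align*}
\mathcal Q_1&=-h_0'|\lambda\xi|^2-2(1-k)h_1'\Re(\overline{\lambda\xi}p)-\big[(1-k)(h_1+h_2)'+k'(h_1+h_2)\big]|p|^2,\\
\mathcal Q_0&=\Big[\Big(\frac vN+\beta\Big)G-(vh_0)'\Big]|\Psi|^2+2\big[\beta G+(vh_3)'\big]\Re(\bar\Psi\xi)+\Big[G-(kvh_0)'+\Big(\frac{kG'}N\Big)'\Big]|\xi|^2 .
\end{align*}
The coefficients of these forms depend only on the profile and on $y_1$. Lemma~\ref{forms} in Appendix~\ref{app:forms} shows that both forms are nonnegative. Hence $\Gamma(y_1)\ge0$.
\end{proof}

\subsection{The imaginary axis}

\begin{lemma}\label{axis}
For $\lambda=i\tau\ne0$, the Jost solution satisfies $|\xi|<v|q|$ and $P>0$ on $(-\infty,0]$.
\end{lemma}

\begin{proof}
By \eqref{mubd}, $|\xi|<v|q|$ near $-\infty$. As long as this inequality holds, $P'>0$ by \eqref{P}. So it suffices to rule out a first point $y_*$ at which $|\xi|=v|q|$.

At such a point $P>0$, hence $|q|>0$ and $|q|'>0$. Also $|\xi|'\ge(v|q|)'$ there. Using $w>1$ we get, at $y_*$,
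\[
\frac{\Re(\bar\xi Z)}{|\xi|}=(1-k)|\xi|'\ge F|q|+\frac wv|q|'>F|q|+\frac1v|q|'=\frac{\Re(\bar qS)}{|q|}>0 .
\]
By Lemma~\ref{Gamma} and $\nu<1$,
\[
\frac{|\Im(\bar\xi Z)|}{|\xi|}=\frac{|\Im(\bar qS)|}{\nu|q|}\ge\frac{|\Im(\bar qS)|}{|q|} .
\]
Together these give $|Z|>|S|$, which contradicts Lemma~\ref{Gamma}.
\end{proof}

\subsection{Proof of Theorem~\ref{spectral}}\label{sec:half}

We first treat large $|\lambda|$.

\begin{lemma}\label{high}
There is $\lambda_*>0$ such that $P>0$ on $(-\infty,0]$ whenever $\lambda\in\Omega$ and $|\lambda|\ge\lambda_*$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\frac12\sqrt{N(0)}$, where $N(0)<1/M$ is the value of $N$ at the wall. For $x_1\le0$ write $\|f\|^2=\int_{-\infty}^{x_1}e^{-2\varepsilon x}|f|^2dx$. For large $|\lambda|$ the Jost solution has finite norm, because its decay rate in $x$ is $\Re\mu/M\to M^{-1/2}$. From \eqref{EV},
\[
\Re\lambda\,\frac{K|\sigma|^2+|\omega|^2}v+\Big(\frac{K|\sigma|^2+|\omega|^2}2+\frac Kv\Re(\bar\sigma\omega)\Big)_x+\frac{v_x}v|\omega|^2=-\frac1v\Re(\bar\omega\psi_x).
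\]
The flux is positive definite since $v\ge M>\sqrt K$. Multiplying by $e^{-2\varepsilon x}$ and integrating gives $\|U\|\le C\|\psi_x\|$, with $C$ independent of $x_1$ and $\lambda$. By \eqref{change}, $\|\xi\|\le C|\lambda|^{-1}(\|\xi\|+\|q\|)$. So $\|\xi\|\le C|\lambda|^{-1}\|q\|$ for large $|\lambda|$.

Since $2\varepsilon|P|\le\frac12(N|\psi|^2+|q|^2)$, identity \eqref{P} now gives
\[
e^{-2\varepsilon x_1}P(x_1)\ge\tfrac12\|q\|^2-C|\lambda|^{-1}\|q\|^2>0 .\qedhere
\]
\end{proof}

Suppose first that $M^2>K+1$, and let $\Delta=\{\Re\lambda\ge0,\ |\lambda|\le\lambda_*\}$. By Lemmas~\ref{axis} and~\ref{high} and by \eqref{zero}, $P>0$ for all $y\le0$ and $\lambda\in\partial\Delta$. So the $q$-component $V_q(s,\cdot)$ of $V$ has no zero on $\partial\Delta$ for $0\le s\le-\phi_b$. Since $V_q(0,\cdot)=1$, the argument principle shows that $V_q(s,\cdot)$ has no zero in $\Delta$. At the wall, $-\Re(\psi/q)$ is therefore harmonic inside $\Delta$ and positive on $\partial\Delta$. It is thus positive in $\Delta$. With Lemma~\ref{high} this proves \eqref{positive}.

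Now let $M^2\downarrow K+1$ with $K$ and $\phi_b$ fixed. By Lemma~\ref{Jost}, $V(-\phi_b,\cdot)$ converges locally uniformly on $\Omega$. The limit of $V_q$ is not identically zero by Lemma~\ref{axis}. Hurwitz's theorem shows that it has no zero for $\Re\lambda>0$. Thus $-\Re(\psi/q)$ is a nonnegative harmonic function on $\Re\lambda>0$. By Lemma~\ref{axis} it is positive at and near each $i\tau\ne0$, so it is positive throughout $\Omega$.

Finally, \eqref{positive} excludes both $\psi(0)=0$ and $\psi(0)=\lambda q(0)$ for $\Re\lambda\ge0$. \qed

\subsection{Absence of weighted eigenfunctions}
From now on $M^2=K+1$. With $\psi$ given by \eqref{LP}, set $z=M\sigma+\omega$ and $\theta=\psi-\sigma$. The variable $z$ is the amplitude of the fast sound wave, and $\theta$ measures the departure from quasi-neutrality. Define
\begin{equation}\label{Db}
D_b(\bU)=\int_{-\infty}^0\Big[r^{b-3}|U|^2+r^{b-1}\big(|U_x|^2+|z|^2+|\theta|^2+|\psi_x|^2\big)\Big]dx+|\zeta|^2 .
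\end{equation}

\begin{proposition}\label{noeig}
Let $b>0$ and $\Re\lambda\ge0$. If $D_b(\bU)<\infty$ and $L\bU=\lambda\bU$, then $\bU=0$.
\end{proposition}

\begin{proof}
Let $\lambda\ne0$. The equation $\lambda\bU=L\bU$ gives $\int r^{b-1}|U|^2<\infty$, and hence $\int r^{b-1}|W|^2<\infty$. Since $r^{b-1}$ is not integrable, $W$ is a multiple of the Jost solution by Lemma~\ref{Jost}. The multiple is zero by Theorem~\ref{spectral}.

Let $\lambda=0$. Then $j$ and $B$ are constant. By \eqref{tail},
\[
j=z/M+O(r^{-2})|\omega|,\qquad B=Mz+\theta+O(r^{-2})|\omega| .
\]
So $\int r^{b-1}(|j|^2+|B|^2)<\infty$, which forces $j=B=0$. It follows that $\psi(0)=0$ for either wall, that $\omega=-v\sigma$ and $\psi=w\sigma$, and that
\[
-\psi_{xx}+\Big(N-\frac1{vw}\Big)\psi=0 .
\]
The field $F$ solves the same equation. Hence $\psi$ is a multiple of $F\int_x^0F^{-2}dx$, which grows like $r^4$. As $D_b(\bU)<\infty$, the multiple is zero.
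\end{proof}

\section{Linear stability}\label{sec:Linear}

Fix $0<b<8$ and put $g=r^b$. Let $X$ be the space $H^1_b$ with the equivalent Hilbert norm
\[
\|\bU\|_X^2=\int g\Big[\frac{M^2|\sigma|^2+|\omega|^2}v+K|\sigma_x|^2+|\omega_x|^2\Big]dx+|\zeta|^2
\]
and inner product $\langle\cdot,\cdot\rangle$. The principal part of $L$ transports $\omega\pm\sqrt K\sigma$ towards the wall with speeds $v\pm\sqrt K>0$. The remaining part is bounded on $X$ by Lemma~\ref{elliptic}. So $L$, with domain $H^2_b$, generates a $C_0$-semigroup on $X$.

For $x_0>0$ let $\iota\bU=(U|_{(-x_0,0)},\zeta)$. This is a compact map from $X$ to $\mathcal Y=L^2(-x_0,0)^2\times\mathbb C$.

\subsection{Dissipation away from the wall}

\begin{lemma}\label{energy}
There are $x_0,A,c>0$ such that
\begin{equation}\label{diss}
\Re\langle L\bU,\bU\rangle+cD_b(\bU)\le A\|\iota\bU\|_{\mathcal Y}^2\qquad(\bU\in H^2_b).
\end{equation}
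\end{lemma}

\begin{proof}
We may take $\bU$ real. Put $\gamma=-g_x=br^{b-1}$ and $\mathfrak l=r^{-1}|U|+|z|+|\theta|+|\psi_x|$. We write $\simeq$ and $\succeq$ for equalities and inequalities that hold up to a constant multiple of
\[
\mathcal R=\int\gamma r^{-1}\mathfrak l\,(\mathfrak l+|U_x|)\,dx+|U(0)|^2+|\psi(0)|^2+|\psi_x(0)|^2 .
\]
The $\zeta$-part of $\langle L\bU,\bU\rangle$ is $\simeq0$. The Poisson equation reads
\begin{equation}\label{theta}
v\psi_{xx}=\theta-(1-\nu)\psi,\qquad\text{so}\qquad M\psi_{xx}=\theta+O(r^{-2})|\theta|+O(r^{-4})|\psi| .
\end{equation}

Since $K\sigma_x+\psi_x=M^2\sigma_x+\theta_x$, the undifferentiated part of $-\langle L\bU,\bU\rangle$ is
\begin{align*}
I_0&=\int g\Big[\Big(\frac{M^2\sigma^2+\omega^2}2+\frac{M^2\sigma\omega}v\Big)_x+\frac{v_x\omega^2}v+\frac{\omega\theta_x}v\Big]\\
&\simeq\int\gamma\frac{z^2}2+\frac{gv_x\omega^2-\gamma(v-M)M\sigma\omega}v+\frac gv\,\omega\theta_x .
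\end{align*}
The differentiated part is
\[
I_1\simeq\int g\Big[\Big(v\frac{K\sigma_x^2+\omega_x^2}2+K\sigma_x\omega_x\Big)_x+v_x\Big(\frac{K\sigma_x^2+3\omega_x^2}2-\frac Kv\sigma_x\omega_x\Big)+\omega_x\psi_{xx}\Big].
\]
Because $v>\sqrt K$ and $v_x>0$, the flux at the wall and the middle term are nonnegative. Using $v\ge M$, $\omega=z-M\sigma$, $M^2-K=1$ and \eqref{theta}, we obtain
\[
I_1\succeq\int\gamma\Big[\frac M2\sigma_x^2-\sigma_xz_x+\frac M2z_x^2\Big]+\frac gv\,\omega_x\theta .
\]

We now substitute $\sigma=\psi-\theta$ and $\omega=z-M\psi+M\theta$, and use \eqref{tail} and \eqref{theta}. The two electric terms combine into
\[
\int\frac gv(\omega\theta)_x\simeq\int\frac\gamma M\,\omega\theta\simeq\int\gamma\Big[\frac{z\theta}M+\theta^2+M\psi_x^2\Big]-\frac M2\gamma_{xx}\psi^2 .
\]
The gradient terms give
\begin{align*}
\int\gamma\Big[\frac M2\sigma_x^2-\sigma_xz_x+\frac M2z_x^2\Big]
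&=\int\gamma\Big[\frac M2\psi_x^2+\frac M2\theta_x^2+\theta_xz_x+\frac M2z_x^2-\psi_x(M\theta+z)_x\Big]\\
&\simeq\int\gamma\Big[\frac M2\psi_x^2+\frac M2\theta_x^2+\theta_xz_x+\frac M2z_x^2+\theta^2+\frac{z\theta}M\Big].
\end{align*}
The profile terms give
\[
\int\frac{gv_x\omega^2-\gamma(v-M)M\sigma\omega}v\simeq M(12+6b)\int r^{b-3}\psi^2 .
\]
Altogether,
\begin{align*}
-\langle L\bU,\bU\rangle\succeq{}&\int\gamma\Big[\frac{z^2}2+\frac{2z\theta}M+2\theta^2\Big]+\int\gamma\Big[\frac M2\theta_x^2+\theta_xz_x+\frac M2z_x^2\Big]\\
&+\frac M2\int\Big[3b\,r^{b-1}\psi_x^2+\big(12b+24-b(b-1)(b-2)\big)r^{b-3}\psi^2\Big].
\end{align*}
The first two forms are positive definite because $M>1$. For the third we use Hardy's inequality,
\[
\int r^{b-1}\psi_x^2\ge\frac{(b-2)^2}4\int r^{b-3}\psi^2-C\psi(0)^2,
\]
together with
\[
\tfrac34b(b-2)^2+12b+24-b(b-1)(b-2)=\tfrac14(8-b)(b+2)(b+6)>0 .
\]
It follows that $\langle L\bU,\bU\rangle+2cD_b(\bU)\le C\mathcal R$ for some $c>0$.

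It remains to bound $\mathcal R$. Given $\varepsilon>0$, Young's inequality and the trace inequality give, for some $x_1=x_1(\varepsilon)$,
\[
\mathcal R\le\varepsilon D_b+C_\varepsilon\big(\|U\|^2_{L^2(-x_1,0)}+\|\psi\|_{2,-4}^2\big).
\]
By Lemma~\ref{elliptic}, $\|\psi\|_{2,-4}^2\le C(\|\sigma\|_{0,-4}^2+|\zeta|^2)\le Cx_0^{-1}D_b+C\|\iota\bU\|_{\mathcal Y}^2$. Choose $\varepsilon$ small and then $x_0\ge x_1$ large.
\end{proof}

\subsection{A uniform resolvent bound}
Let $L^\flat=L-A\iota^*\iota$. By \eqref{diss},
\begin{equation}\label{flat}
\Re\langle L^\flat\bU,\bU\rangle\le-cD_b(\bU),
\end{equation}
so $L^\flat$ generates a contraction semigroup. For $\Re\lambda>0$ define $T(\lambda)=A\iota(\lambda-L^\flat)^{-1}\iota^*$. This is an analytic family of compact operators on $\mathcal Y$.

\begin{lemma}\label{resolvent}
The operator $I-T(\lambda)$ is invertible for $\Re\lambda>0$, and its inverse is bounded uniformly in $\lambda$.
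\end{lemma}

\begin{proof}
By the Fredholm alternative, a uniform lower bound suffices. Suppose instead that $\Re\lambda_n>0$, $\|h_n\|_{\mathcal Y}=1$ and $(I-T(\lambda_n))h_n\to0$. Put $\bU_n=A(\lambda_n-L^\flat)^{-1}\iota^*h_n$. Then $h_n-\iota\bU_n\to0$, and
\[
(\lambda_n-L)\bU_n=A\iota^*(h_n-\iota\bU_n)\to0\quad\text{in }X .
\]
By \eqref{flat}, $cD_b(\bU_n)\le A\|\iota\bU_n\|_{\mathcal Y}$ is bounded. Hence $\iota L\bU_n$ is bounded in $\mathcal Y$. Since $\|\iota\bU_n\|_{\mathcal Y}\to1$, the sequence $\lambda_n$ is bounded.

Along a subsequence, $\lambda_n\to\lambda$, and $\bU_n\to\bU$ weakly in $H^1_{b-3}$ and locally uniformly. The potentials converge weakly in $H^2_{b-3}$ by Lemma~\ref{elliptic}. The limit satisfies $\|\iota\bU\|_{\mathcal Y}=1$, $D_b(\bU)<\infty$ and $L\bU=\lambda\bU$ with $\Re\lambda\ge0$. This contradicts Proposition~\ref{noeig}.
\end{proof}

\subsection{The linear estimate}
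For $f\in X$ set $[f]=\sup\{|\langle f,\bV\rangle|:\bV\in X,\ D_b(\bV)\le1\}$. If $f=(f^0+f^1_x,f_\zeta)$, then an integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{dual}
[f]\le C\big(\|f^0\|_{0,b+3}+\|f^0_x\|_{0,b+1}+\|f^1\|_{2,b+1}+|f_\zeta|\big).
\end{equation}

\begin{proposition}\label{linear}
Let $\bU$ be a mild solution of $\bU_t=L\bU+f_1+f_2$ on $[0,t_1]$, where $f_1,f_2\in C([0,t_1];X)$. Then, with $C$ independent of $t_1$,
\[
\sup_{[0,t_1]}\|\bU\|_X^2+\int_0^{t_1}D_b(\bU)\,dt\le C\mathcal I,\qquad
\mathcal I=\|\bU(0)\|_X^2+\Big(\int_0^{t_1}\|f_1\|_X\,dt\Big)^2+\int_0^{t_1}[f_2]^2\,dt .
\]
\end{proposition}

\begin{proof}
By \eqref{flat} and density, every mild solution of $\bV_t=L^\flat\bV+f$ satisfies
\[
\|\bV(t)\|_X^2+2c\int_0^tD_b(\bV)\le\|\bV(0)\|_X^2+2\int_0^t|\langle f,\bV\rangle| .
\]
So the proposition holds with $L^\flat$ in place of $L$. Let $\bU^\flat$ solve the $L^\flat$-equation with the same data and sources as $\bU$. As $\|\iota\bV\|_{\mathcal Y}^2\le CD_b(\bV)$, we have $\|\iota\bU^\flat\|_{L^2(0,t_1;\mathcal Y)}^2\le C\mathcal I$.

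By Duhamel's formula, $h=\iota\bU$ solves
\[
h(t)=\iota\bU^\flat(t)+\int_0^tA\iota e^{(t-t')L^\flat}\iota^*h(t')\,dt' .
\]
Extend $\iota\bU^\flat$ by zero for $t>t_1$, and solve this Volterra equation on $(0,\infty)$. The solution grows at most exponentially. For large $\Re\lambda$ its Laplace transform is $(I-T(\lambda))^{-1}\widehat{\iota\bU^\flat}(\lambda)$. By Lemma~\ref{resolvent}, this function belongs to the Hardy space of the right half-plane. The Paley--Wiener theorem gives $\|h\|_{L^2(0,\infty;\mathcal Y)}^2\le C\mathcal I$.

Finally, $\bU$ solves the $L^\flat$-equation with the extra source $A\iota^*h$, and $[\iota^*h]\le C\|h\|_{\mathcal Y}$. Applying the estimate for $L^\flat$ once more completes the proof.
\end{proof}

\section{Nonlinear stability}\label{sec:Nonlinear}

We now prove Theorem~\ref{main}. Let $\tilde\phi=\phi-\bar\phi$ and $u=v+\omega$. System \eqref{EP} becomes
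\begin{equation}\label{NL}
\begin{gathered}
\sigma_t+u\sigma_x+\omega_x-\frac{v_x}v\omega=0,\qquad\omega_t+u\omega_x+K\sigma_x+v_x\omega+\tilde\phi_x=0,\\
-\tilde\phi_{xx}+N(e^{\tilde\phi}-1)=\frac{e^\sigma-1}v .
\end{gathered}
\end{equation}
At a biased wall, $\tilde\phi(t,0)=0$. At a floating wall, $\tilde\phi_x(t,0)=\zeta$ and $\zeta_t=(e^\sigma u/v-e^{\tilde\phi})(t,0)$.

\emph{Local existence.} The principal part of \eqref{NL} is diagonal in $\omega\pm\sqrt K\sigma$. For small $\omega$ its speeds $u\pm\sqrt K$ are positive, so it requires no boundary condition. By Lemma~\ref{nonlinP}, the other terms map a small ball of $H^2_a$ into a bounded set of $H^2_a$, and they are Lipschitz there in the norm of $H^1_a$. The standard iteration for quasilinear hyperbolic systems \cite{Ka} is therefore bounded in $H^2_a$ and contracts in $H^1_a$. It gives a unique local solution in the class of Theorem~\ref{main}, on a time interval of uniform length for small data. So it suffices to prove a priori estimates.

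\emph{The nonlinear terms.} Suppose that $\epsilon=\sup_{[0,t_1]}\|\bU\|_{2,a}$ is small. Since $a\ge4$, Sobolev's inequality and Lemma~\ref{nonlinP} give
\begin{equation}\label{point}
|U|+|U_x|+|\tilde\phi|\le C\epsilon r^{-2}.
\end{equation}
Let $\chi=\tilde\phi-\psi$, with $\psi$ given by \eqref{LP}. Then $\bU_t=L\bU+\mathbf N$, where
\[
\mathbf N=(-\omega\sigma_x,\,-\omega\omega_x-\chi_x,\,n_\zeta),\qquad|n_\zeta|\le C\big(|U|^2+|\tilde\phi|^2+|\chi|\big)\big|_{x=0}.
\]
For $0<b\le a$ put $\widetilde D_b=D_b(\bU)+\|U_{xx}\|_{0,b-1}^2$. By Lemma~\ref{nonlinP}, $\|\chi\|_{2,b+1}^2\le C\epsilon^2D_b$. We apply \eqref{dual} with $f^0=-\omega U_x$ and $f^1=(0,-\chi)$, and use \eqref{point}. This gives
\begin{equation}\label{Nbd}
[\mathbf N]^2\le C\epsilon^2\widetilde D_b .
\end{equation}
Lemma~\ref{top} in Appendix~\ref{app:top} provides a functional $\mathcal E_b\asymp\|U_x\|_{1,b}^2$ with
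\begin{equation}\label{topest}
\frac d{dt}\mathcal E_b+c\|U_{xx}\|_{0,b-1}^2\le CD_b .
\end{equation}

\emph{Global existence.} Take $b=a$. Proposition~\ref{linear}, \eqref{Nbd} and \eqref{topest} give
\[
\sup_{[0,t_1]}\|\bU\|_{2,a}^2+\int_0^{t_1}\widetilde D_a\,dt\le C\|\bU_0\|_{2,a}^2+C\epsilon^2\int_0^{t_1}\widetilde D_a\,dt .
\]
For small $\epsilon$ the last term is absorbed. By continuation the solution is global, and
\begin{equation}\label{global}
\sup_{t\ge0}\|\bU(t)\|_{2,a}\le C\|\bU_0\|_{2,a}.
\end{equation}

\emph{Decay.} Let $b<a$ and $m=1+(a-b)/6$. For a large $t_0\ge1$, to be chosen, set
\[
\Theta=(t_0+t)^m,\qquad\varrho=(1+t/t_0)^{1/3},\qquad\text{so that}\qquad\Theta_t\,\varrho^3=\frac m{t_0}\Theta .
\]
Let $\eta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $\Theta\bU$ solves the linear equation with source $\Theta\mathbf N+\Theta_t\bU=f_1+f_2$, where
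\[
f_1=\Theta_t\big((1-\eta(r/\varrho))U,\,0\big),\qquad f_2=\Theta\mathbf N+\Theta_t\big(\eta(r/\varrho)U,\,\zeta\big).
\]
By \eqref{global}, \eqref{dual} and \eqref{Nbd},
\[
\|f_1\|_X\le C\Theta_t\,\varrho^{-(a-b)/2}\|\bU\|_{1,a}\le C_{t_0}\|\bU_0\|_{2,a},\qquad[f_2]^2\le C(\epsilon^2+t_0^{-2})\Theta^2\widetilde D_b .
\]
Splitting the integral in $\mathcal E_b$ at $r=\varrho$, we also have
\[
(\Theta^2)_t\,\mathcal E_b\le Ct_0^{-1}\Theta^2\widetilde D_b+C_{t_0}(t_0+t)\|\bU_0\|_{2,a}^2 .
\]
We combine Proposition~\ref{linear} for $\Theta\bU$ with \eqref{topest} multiplied by $\Theta^2$:
\[
\Theta(t_1)^2\|\bU(t_1)\|_{2,b}^2+\int_0^{t_1}\Theta^2\widetilde D_b\,dt\le C_{t_0}(t_0+t_1)^2\|\bU_0\|_{2,a}^2+C(\epsilon^2+t_0^{-1})\int_0^{t_1}\Theta^2\widetilde D_b\,dt .
\]
For large $t_0$ and small $\epsilon$ the last term is absorbed. This proves \eqref{decay} for $\bU$. The bound for $\tilde\phi$ follows from Lemma~\ref{nonlinP}. \qed

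\appendix

\section{Solvability of the Poisson equation}\label{app:Poisson}

\begin{lemma}\label{elliptic}
Let $b\in\mathbb R$, $m\in\{0,1,2\}$ and $h\in H^m_b$. The equation $-\psi_{xx}+N\psi=h$, with $\psi(0)=0$ or $\psi_x(0)=\zeta$, has a unique solution in $H^{m+2}_b$, and $\|\psi\|_{m+2,b}\le C(\|h\|_{m,b}+|\zeta|)$.
\end{lemma}

\begin{proof}
We have $N\ge N(0)>0$. Let $\varpi=(r+r_0)^{b/2}$, with $r_0$ so large that $(\varpi_x/\varpi)^2\le N(0)/2$. Then
\[
\Re\int\psi_x(\varpi^2\bar\psi)_x+N\varpi^2|\psi|^2=\int|(\varpi\psi)_x|^2+\Big(N-\frac{\varpi_x^2}{\varpi^2}\Big)|\varpi\psi|^2\ge c\|\psi\|_{1,b}^2 .
\]
The Lax--Milgram theorem gives a unique weak solution. Higher derivatives are read off from the equation.
\end{proof}

\begin{lemma}\label{nonlinP}
Let $a\ge4$, and let $\bU$ be real with $\|\bU\|_{2,a}\le\epsilon$ small. Then the Poisson equation in \eqref{NL}, with $\tilde\phi(0)=0$ or $\tilde\phi_x(0)=\zeta$, has a unique solution $\tilde\phi\in H^4_a$. The map $\bU\mapsto\tilde\phi$ is Lipschitz from the $H^0_a$ norm to the $H^2_a$ norm. For $0<b\le a$ and $\chi=\tilde\phi-\psi$,
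\[
\|\tilde\phi\|_{4,b}\le C\|\bU\|_{2,b},\qquad\|\chi\|_{2,b+1}\le C\epsilon\|\bU\|_{0,b-3}.
\]
\end{lemma}

\begin{proof}
The implicit function theorem and Lemma~\ref{elliptic} give a solution with $\|\tilde\phi\|_{4,a}\le C\epsilon$. It is unique because the exponential is increasing. The difference $\chi$ satisfies the homogeneous boundary condition and
\[
-\chi_{xx}+N\chi=\frac{e^\sigma-1-\sigma}v-N(e^{\tilde\phi}-1-\tilde\phi).
\]
The functions $\sigma$, $\tilde\phi$ and their first derivatives are $O(\epsilon r^{-2})$. So Lemma~\ref{elliptic} gives
\[
\|\chi\|_{4,b}\le C\epsilon\|(\sigma,\psi,\chi)\|_{2,b},\qquad\|\chi\|_{2,b+1}\le C\epsilon\|(\sigma,\psi,\chi)\|_{0,b-3}.
\]
We absorb $\chi$ and bound $\psi$ by Lemma~\ref{elliptic}. The Lipschitz bound follows in the same way from the equation for the difference of two solutions.
\end{proof}

\section{Positivity of the quadratic forms}\label{app:forms}

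Here $K>0$ and $M^2\ge K+1$. We use $s\in(0,s_1]$ as the independent variable, where $s_1$ corresponds to $y_1$. Define
\[
(\cT h)(s)=\int_s^{s_1}e^{s-s'}h(s')\,ds',\qquad\text{so that}\qquad\cT h-(\cT h)_s=h .
\]
We need three elementary properties of $\cT$.
\begin{enumerate}[(T1)]
\item If $h\ge0$ is nonincreasing, then $0\le\cT h\le h$, and so $\cT h$ is nonincreasing.
\item If $H\ge0$ and $H-H_s\ge h$, then $\cT h\le H$.
\item If $h(s_1)=0$, then $(\cT h)_s=\cT(h_s)$.
\end{enumerate}
Put $f=1/(vF^3)$, $\ell=\Lambda/N$ and $d=2kh_1/w$. By \eqref{sode}--\eqref{sode2}, the weights \eqref{weights} are
\begin{equation}\label{Tw}
\ell=\cT f,\qquad h_0=\cT(\ell/v),\qquad h_1=\cT(\beta\ell/v),\qquad h_2=\cT(\beta k\ell/v),\qquad h_3=\cT d .
\end{equation}
For the last formula, note that $(Nh_3)_s=k_sNh_1=-Nd$. The functions $f$, $1/v$, $1/w$, $k$ and $\beta=1+K/w$ are nonincreasing. By (T1), $\ell$, $d$ and all $h_i$ are nonnegative and nonincreasing. Let $m_i=-\partial_sh_i\ge0$.

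\begin{lemma}\label{wb}
The following inequalities hold:
\[
\text{\rm(a)}\ \ h_3\le m_0,\qquad\text{\rm(b)}\ \ -vd\le(vh_3)_s\le0,\qquad\text{\rm(c)}\ \ vd\le\tfrac23\sqrt k\,\ell .
\]
\end{lemma}

\begin{proof}
(a) The function $1-\nu$ is increasing, and $ds/v=(1-K/v^2)\,dv$. So \eqref{sode} gives
\[
F^2\le2(1-\nu)\int_{\sqrt K}^v\Big(1-\frac K{\tilde v^2}\Big)d\tilde v=\frac{2(1-\nu)(v-\sqrt K)^2}v .
\]
Since $(v+\sqrt K)^2\ge w+4K$, it follows that
\[
-\frac{f_s}f=\frac1w+\frac{3(1-\nu)}{vF^2}\ge\frac1w+\frac{3(v+\sqrt K)^2}{2w^2}\ge\frac{\frac52w+6K}{w^2} .
\]
Let $H=w^2f/(w^2+2K)$. Using $w_s=2(w+K)/w$, we find
\[
\frac{H-H_s-f}H\ge\frac1{w^2}\Big[\frac52w+4K-\frac{8K(w+K)}{w^2+2K}\Big]\ge0 .
\]
The last step holds because $w\ge1$ gives $(\frac52w+4K)(w^2+2K)\ge9Kw+8K^2$. By (T2), $\ell\le H$. Equivalently, $-\ell_s=f-\ell\ge2K\ell/w^2$. Hence
\[
-\Big(\frac\ell v\Big)_s\ge\frac{2K\ell}{vw^2}=\frac{2k}w\,\frac{\beta\ell}v\ge\frac{2k}w\,h_1=d .
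\]
By (T3), $m_0=\cT(-(\ell/v)_s)\ge\cT d=h_3$.

(b) Let $H=2kh_1/(w+1)$. Since $k_s=-2k/w$, we have $H-H_s\ge(1+1/w)H=d$. By (T2), $(1+1/w)h_3\le d$. The claim now follows from $(vh_3)_s=v\big[(1+1/w)h_3-d\big]$.

(c) Let $n=1-e^{-s}$. We first show that $F/n$ is nondecreasing. Both $F^2$ and $n^2$ vanish at $s=0$, and
\[
\frac{(F^2)_s}{(n^2)_s}=\frac{e^s/v-1/M}n .
\]
In this quotient the numerator and denominator again vanish at $s=0$. The quotient of their derivatives is $e^{2s}(1-1/w)/v$. This is nondecreasing, because $(e^s/v)_s=(e^s/v)(1-1/w)\ge0$. Two applications of the monotone form of l'H\^opital's rule prove the assertion.

Consequently $-\Lambda_s=Nf=\alpha(s)e^{-s}n^{-3}$ with $\alpha\ge0$ nonincreasing. We extend $\alpha$ by zero beyond $s_1$. Chebyshev's integral inequality for the measure $e^{-s'}n^{-3}ds'$ on $(s,\infty)$ gives
\[
\frac{\cT\ell}\ell=\frac{\int_s^\infty(s'-s)\,\alpha\,e^{-s'}n^{-3}ds'}{\int_s^\infty\alpha\,e^{-s'}n^{-3}ds'}
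\le\frac{\int_s^\infty(n^{-2}-1)\,ds'}{n^{-2}-1}=\frac{n^{-1}-1-\log n}{n^{-2}-1} .
\]
Since $-\log n\le(1-n)/\sqrt n$, the right side is at most $n(1+\sqrt n)/(1+n)\le\frac43n\le\frac43s$. Thus $vh_1\le\beta\,\cT\ell\le\frac43\beta s\ell$.

Finally, $s=\int_M^v(\tilde v-K/\tilde v)\,d\tilde v\le(v-\sqrt K)^2$. Therefore
\[
vd\le\frac{8Ks}{3w^2}\,\ell\le\frac23\,\frac{4K}{(v+\sqrt K)^2}\,\ell\le\frac23\sqrt k\,\ell .\qedhere
\]
\end{proof}

\begin{lemma}\label{forms}
The Hermitian forms $\mathcal Q_1$ and $\mathcal Q_0$ in \eqref{identity} are nonnegative.
\end{lemma}

\begin{proof}
By \eqref{Tw}, $m_0=\ell/v-h_0$ and $(1-k)m_1=\ell/v-(1-k)h_1=m_0+h_3$. Also $m_2=m_1-m_0$. Hence
\[
\frac{\mathcal Q_1}{vF}=m_0|\lambda\xi|^2+2(m_0+h_3)\Re(\overline{\lambda\xi}p)+\Big[(1+k)m_0+2h_3+d+\frac{2k}wh_2\Big]|p|^2 .
\]
Since $d\ge h_3$, the last coefficient is at least $m_0+3h_3$. By Lemma~\ref{wb}(a),
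\[
m_0(m_0+3h_3)-(m_0+h_3)^2=h_3(m_0-h_3)\ge0 .
\]
So $\mathcal Q_1\ge0$.

Write $\mathcal Q_0/(vF)=c_{11}|\Psi|^2+2c_{12}\Re(\bar\Psi\xi)+c_{22}|\xi|^2$, and put $\vartheta=1-(1-\nu)/w$. We use $G=FN\ell$, $G'/N=(1-\nu)\ell-1/F$, $(G'/N)'=(v/N-\beta)G$ and $vh_0+vm_0=\ell$. These give
\begin{align*}
c_{11}&=\Big(1+\frac\nu w\Big)\ell-\frac{vh_0}w+vm_0\ \ge\ \vartheta\ell,\\
c_{12}&=\frac{\nu\ell}w+(vh_3)_s,\\
c_{22}&=\frac{\nu\ell}{v^2}+k\Big(vm_0+\frac{vh_0}w\Big)+k\Big(1-\frac\nu w\Big)\ell-\frac{2k}w\Big((1-\nu)\ell-\frac1F\Big)\ \ge\ \frac{\nu\ell}{v^2}+k\vartheta\ell .
\end{align*}
By Lemma~\ref{wb}(b) and (c), $-\frac23\sqrt k\,\ell\le c_{12}\le\nu\ell/w$. We check $c_{12}^2\le c_{11}c_{22}$ at both ends of this interval.

First, $\vartheta\ge\nu/w$ because $w\ge1$, and $1/v^2+k/w=1/w$. So $c_{11}$ and $c_{22}$ are both at least $\nu\ell/w$, which settles the upper end.

Second, \eqref{sode2} gives $-\nu_s\le1\le w_s/2$. Hence $1-\nu\le\min\{1,(w-1)/2\}\le w/3$, that is, $\vartheta\ge\frac23$. So $c_{11}c_{22}\ge\frac49k\ell^2$, which settles the lower end. Thus $\mathcal Q_0\ge0$.
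\end{proof}

\section{Higher-order energy estimate}\label{app:top}

\begin{lemma}\label{top}
Let $0<b\le a$, $g=r^b$, and
\[
\mathcal E_b=\frac12\int g\,(M^2\sigma_x^2+\omega_x^2)\,dx+\frac M2\int g\,(K\sigma_{xx}^2+\omega_{xx}^2)\,dx .
\]
If $\epsilon$ is small, then the solution in Section~\ref{sec:Nonlinear} satisfies \eqref{topest} in the sense of distributions in $t$.
\end{lemma}

\begin{proof}
The computation below is justified by Friedrichs mollifiers that use only values to the left of $x$. We write $\mathcal S$ for any quantity bounded by $\varepsilon\|U_{xx}\|_{0,b-1}^2+C_\varepsilon D_b$ for every $\varepsilon>0$. By the trace inequality and Lemma~\ref{nonlinP}, the quantities $|U_x(0)|^2$, $|\tilde\phi_x(0)|^2$, $\|\tilde\phi_x\|_{0,b-1}^2$ and $\|\tilde\phi\|_{0,b-3}^2$ are of this type.

Let $\tilde\theta=\tilde\phi-\sigma$. Differentiating \eqref{NL} once and using \eqref{tail} and \eqref{point}, we see that
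\[
\sigma_{xt}+u\sigma_{xx}+\omega_{xx}\qquad\text{and}\qquad\omega_{xt}+u\omega_{xx}+M^2\sigma_{xx}+\tilde\theta_{xx}
\]
are $O(r^{-2}|U_x|+r^{-4}|U|)$. Therefore
\begin{equation}\label{first}
\frac12\frac d{dt}\int g\,(M^2\sigma_x^2+\omega_x^2)\le-\int g\,\omega_x\tilde\theta_{xx}+\mathcal S .
\end{equation}

Now let $(\sigma_2,\omega_2)=U_{xx}$. Differentiating \eqref{NL} twice shows that
\begin{gather*}
\sigma_{2t}+u\sigma_{2x}+\omega_{2x}+2v_x\sigma_2-\frac{v_x}v\omega_2\qquad\text{and}\qquad
\omega_{2t}+u\omega_{2x}+K\sigma_{2x}+3v_x\omega_2+\tilde\phi_{xxx}
\end{gather*}
are $O(\epsilon r^{-2}|U_{xx}|+r^{-4}|U_x|+r^{-5}|U|)$. Multiply by $gK\sigma_2$ and $g\omega_2$, add, and integrate. The flux $\frac u2(K\sigma_2^2+\omega_2^2)+K\sigma_2\omega_2$ is positive definite. It contributes a nonnegative term at the wall and at least $c\|U_{xx}\|_{0,b-1}^2$ in the interior. The terms with $v_x$ add up to
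\[
gv_x\Big(\frac32K\sigma_2^2+\frac52\omega_2^2-\frac Kv\sigma_2\omega_2\Big)\ge0 .
\]
The remaining terms that are quadratic in $U_{xx}$ are $O(\epsilon)\|U_{xx}\|_{0,b-1}^2$. For small $\epsilon$ we obtain
\begin{equation}\label{second}
\frac12\frac d{dt}\int g\,(K\sigma_{xx}^2+\omega_{xx}^2)+c\|U_{xx}\|_{0,b-1}^2\le-\int g\,\omega_{xx}\tilde\phi_{xxx}+\mathcal S .
\end{equation}

Add \eqref{first} to $M$ times \eqref{second}. After an integration by parts, the two electric terms become
\[
\int g\,\omega_{xx}(\tilde\theta-M\tilde\phi_{xx})_x+\mathcal S .
\]
By the Poisson equation, $\tilde\theta-M\tilde\phi_{xx}=\tilde\phi-\sigma-MN(e^{\tilde\phi}-1)+(M/v)(e^\sigma-1)$. By \eqref{tail} and \eqref{point}, the derivative of this expression is
\[
O\big(r^{-2}(|\tilde\phi_x|+|\sigma_x|)+r^{-3}(|\tilde\phi|+|\sigma|)\big).
\]
So the last integral is also of type $\mathcal S$. Taking $\varepsilon$ small proves \eqref{topest}.
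\end{proof}

\section*{Declaration of AI assistance}
This paper was written by an AI model. No numerical computation enters the proofs.

\end{document}
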